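\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\FF{{\mathbb F}}
\newcommand\Sph{{\mathbb S}}
\newcommand\mm{{\mathfrak m}}
\DeclareMathOperator\Dr{Dr}
\DeclareMathOperator\FlDr{FlDr}
\DeclareMathOperator\lk{lk}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\supp{supp}
\newcommand\rDr{\overline{\Dr}}
\newcommand\rFl{\overline{\FlDr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Dressians and flag Dressians \\ below the expected dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

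\begin{abstract}
The regular permutahedral subdivisions of a permutahedron form a spherical complex, the link of the flag Dressian.
We show that every finite simplicial complex, suitably suspended, is a homotopy retract of all large such links.
This happens throughout a range of degrees which extends a constant factor below the dimension of the tropical flag variety.
Moreover, the flag Dressian has maximal cones of every dimension in that range.
The same holds for Dressians of rank at least five and large corank.
\end{abstract}

\maketitle

\section{Introduction}

A subdivision of the permutahedron $\Pi_n$ is \emph{permutahedral} if its cells are generalized permutahedra in the sense of Postnikov \cite{Postnikov}.
The height functions which induce such subdivisions form a fan.
Up to linealities this is the \emph{flag Dressian} $\FlDr(n)$, the space of full flags of uniform tropical linear spaces \cite{BEZ,JLLO}.
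Its counterpart for the hypersimplex is the \emph{Dressian} $\Dr(d,n)$ \cite{Speyer,HJJS}.
These fans contain the tropical flag variety and the tropical Grassmannian, whose dimensions modulo linealities are $\binom{n-1}{2}$ and $(d-1)(n-d-1)$.
We call this number the \emph{expected dimension}, and we denote it by $N$.

Joswig, Loho, Luber and Olarte computed that the link of $\FlDr(4)$ is simply connected, with homology $\ZZ^{18}$ in degree $N-1=2$.
They asked what can be said about the topological type in general \cite[\S7]{JLLO}.
The reduced homology of the link is also free and concentrated in degree $N-1$ for $\Dr(2,n)$ \cite{Vogtmann,SS}, for $\Dr(3,6)$ \cite{SS} and for $\Dr(3,7)$ \cite{HJJS}.
The two Dressians of type $G_2$ behave in the same way \cite{JKSV}.
This matches a theorem of Hacking \cite{Hacking}: under smoothness and connectedness hypotheses the link of a tropical variety has reduced rational homology only in its top degree.
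See \cite{HSWW} for a tropical variety where that conclusion fails.
Dressians are known to have cones of dimension far above $N$ \cite{HJJS}.
To our knowledge, neither maximal cones of dimension below $N$ nor reduced homology below degree $N-1$ had been found.

Here we show that both exist in abundance.
Let $\varepsilon=10^{-6}$, let $K$ be any finite simplicial complex, and let $n$ be large.
Our first main result (Theorem~\ref{thm:universal}) says that the $r$-fold suspension of $K$ is a homotopy retract of the link of $\FlDr(n)$, for every $r$ between $(1-\varepsilon)N$ and $N$ minus a constant.
So the link is not a wedge of spheres, and any prescribed torsion occurs in quadratically many degrees below the expected one.
In this sense the answer to the question above is that everything occurs.
Our second main result (Theorem~\ref{thm:small}) provides regular permutahedral subdivisions which have no proper regular permutahedral refinement, and whose secondary cones have any prescribed dimension between $(1-\varepsilon)N$ and $N$.
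Both results also hold for $\Dr(d,n)$ if $d\geq5$ and $n-d$ is large.

The mechanism is the following.
In characteristic two there is a configuration whose minors are the $\FF_2$-linear forms in $k$ variables.
Its valuations form a fan of dimension $k-1$.
We attach a basis $B$ such that all these forms occur among the minors adjacent to $B$.
Then we raise the value of $B$ alone, which is a non-realizable operation in the spirit of the V\'amos matroid.
This gains one dimension, but it forces all forms to have the same valuation and thus loses $k-1$ dimensions.
Passing to the uniform matroid gains only one further dimension, which comes from the Fano cone of \cite{HJJS}.
Hence the dimension drops by $k-3$.
Finally, monomial valuations on a single regular local ring close up the resulting cone to a sphere.
No machine computation is used.

\section{Dressians and their links}

\subsection{Valuated matroids and flags}
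We write $Sij$ or $S+i+j$ for $S\cup\{i,j\}$, and $S-i$ for $S\setminus\{i\}$.
Let $E$ be a set of size $n>d$.
The Dressian $\Dr(d,E)=\Dr(d,n)$ is the set of functions $\nu\colon\binom{E}{d}\to\RR$ such that the minimum of
\begin{equation}\label{eq:3term}
\nu(Yij)+\nu(Ykl),\qquad \nu(Yik)+\nu(Yjl),\qquad \nu(Yil)+\nu(Yjk)
\end{equation}
is attained at least twice, for all $Y\in\binom{E}{d-2}$ and distinct $i,j,k,l\notin Y$.
Its quotient by the \emph{linear} functions $S\mapsto\sum_{i\in S}\ell_i$ is denoted $\rDr(d,n)$.
Taking complements gives $\rDr(d,n)\cong\rDr(n-d,n)$.

The flag Dressian $\FlDr(n)$ comprises the sequences $(\nu_1,\dots,\nu_{n-1})$ with $\nu_i\in\Dr(i,n)$ such that $\nu_{i-1}$ and $\nu_i$ are the contraction and the deletion of the last element of some point in $\Dr(i,n+1)$.
We obtain $\rFl(n)$ by factoring out the sequences $\nu_i(S)=c_i+\sum_{j\in S}\ell_j$.
Summing along flags of sets identifies $\rFl(n)$ with the fan of height functions which induce permutahedral subdivisions of $\Pi_n$, modulo affine functions; see \cite[\S4.4]{BEZ} and \cite[\S3]{JLLO}.

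The \emph{link} of a fan with support $X$ is $\lk X=(X\setminus0)/\RR_{>0}$.
A space $Y$ is a \emph{homotopy retract} of $Y'$ if the identity of $Y$ factors through $Y'$ up to homotopy.

\subsection{Exposed complexes}
Let $K$ be a finite simplicial complex with vertex set $V$.
We allow $V=\emptyset$, and then we write $K=\emptyset$.
Let $C_K$ be the set of vectors in $\RR_{\geq0}^V$ which are zero or supported on a face.
The link of $\RR^r\times C_K$ is the $r$-fold suspension $\Sigma^rK$, where $\Sigma^r\emptyset=\Sph^{r-1}$.

We say that $X$ \emph{exposes} $(K,r)$ at $\mu\in X$ if there are continuous, positively homogeneous maps
\[
\Phi\colon\RR^r\times C_K\to X \qquad\text{and}\qquad \rho\colon O\to\RR^r\times C_K,
\]
where $O\subseteq X$ is an open cone containing $\mu$, and a point $\xi\in\RR^r\times0$, nonzero if $r>0$, such that
\begin{itemize}
\item[(E1)] $\Phi^{-1}(0)=\{0\}$ and $\Phi^{-1}(\mu)=\{\xi\}$;
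\item[(E2)] $\rho\circ\Phi$ is the identity near $\xi$;
\item[(E3)] $\Phi(\rho(\nu))=\nu$ for all $\nu$ near $\mu$ with $\rho(\nu)\in\RR^r\times0$.
\end{itemize}
If $X$ is $\rDr(d,n)$ or $\rFl(n)$, we also say that it exposes $K$ with \emph{defect} $N-r$.

\begin{lemma}\label{lem:retract}
Suppose that $X$ exposes $(K,r)$ with $r>0$.
Then $\Sigma^rK$ is a homotopy retract of $\lk X$.
If $K=\emptyset$, then $X$ has a maximal cone of dimension $r$.
\end{lemma}
\begin{proof}
We pass to the links and view $Y=\Sigma^rK$ as a suspension with $\xi$ as one of its poles.
By (E1) and compactness there is a compact neighborhood $W$ of $\mu$ such that $\rho\circ\Phi$ is the identity on $\Phi^{-1}(W)$.
By (E3) we may assume that $\mu$ is the only preimage of $\xi$ in $W$.
Pick an open polar cap $D$ around $\xi$ which misses $\rho(\partial W)$ and satisfies $\Phi(D)\subseteq W$.
Then $\rho|_W$ extends, by the base point, to a continuous map $\lk X\to Y/(Y\setminus D)$.
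Its composition with $\Phi$ is the quotient map.
This is a homotopy equivalence, since $Y\setminus D$ is a cone.

If $K=\emptyset$, then (E2) and (E3) show that $X$ is an $r$-manifold near $\mu$.
\end{proof}

\subsection{Gluing along a basis}
Defects can be added.
The operation we use is the union of valuated matroids \cite[\S5.2]{Murota}, or dually the stable intersection \cite[\S3]{Speyer}.

\begin{lemma}\label{lem:glue}
Let $d\geq2$ and $p,p'\geq1$.
Suppose that $\rDr(d,d+p)$ exposes $K$ with defect $j$.
\begin{enumerate}
\item If $\rDr(d,d+p')$ exposes $\emptyset$ with defect $j'$, then $\rDr(d,d+p+p')$ exposes $K$ with defect $j+j'$.
\item The fan $\rFl(d+p)$ exposes $K$ with defect $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take ground sets $E$ and $E'$ of sizes $d+p$ and $d+p'$ which meet in $J=[d]$.
We represent $\rDr(d,E)$ and $\rDr(d,E')$ in fixed complements of the linear functions, chosen to consist of functions vanishing at $J$.
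The restrictions of $\nu\in\Dr(d,E\cup E')$ to $E$ and $E'$ read $\mu+\ell$ and $\mu'+\ell'$, with $\mu,\mu'$ in these complements and $\ell,\ell'$ linear.
The vector $\tau=(\ell-\ell')|_J$ has coordinate sum zero.
This defines a linear map
\[
\pi\colon\rDr(d,E\cup E')\to\rDr(d,E)\times\rDr(d,E')\times\RR^{d-1},\qquad \nu\mapsto(\mu,\mu',\tau).
\]
For $S\subseteq E$ and $S'\subseteq E'\setminus J$ with $|S|+|S'|=d$ put
\[
\iota(\mu,\mu',\tau)(S\cup S')=\min_{I\subseteq J\setminus S,\ |I|=|S'|}\Bigl(\mu(S\cup I)+\mu'(S'\cup(J\setminus I))+\sum_{i\in I}\tau_i\Bigr).
\]
After taking complements this is the union of two valuated matroids, so it lies in the Dressian.
The map $\iota$ is a continuous homogeneous section of $\pi$.

Fix $\mu,\mu'$, and choose $\tau_1<\dots<\tau_d$ with very large gaps.
We claim that $\iota\circ\pi$ is the identity near $\iota(\mu,\mu',\tau)$.
Consider $S\cup S'=Yxx'$ with $x\in S\setminus J$ and $x'\in S'$.
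Write $J\setminus S=\{i_1<\dots<i_l\}$, let $a=i_1$ and $b=i_l$, and note that $c=|S'|<l$.
In the definition of $\iota$ the minimum is attained at the first elements available.
Therefore the $\tau$-parts of
\[
\nu(Yxx')+\nu(Yab),\qquad \nu(Yxa)+\nu(Yx'b),\qquad \nu(Yxb)+\nu(Yx'a)
\]
at $\nu=\iota(\mu,\mu',\tau)$ are of the form $T$, $T$ and $T+\tau_{i_{c+1}}-\tau_{i_c}$.
So the first two sums agree for all nearby points $\nu$ of the Dressian.
By induction on $|(S\cup S')\setminus J|$ such a point is determined by its two restrictions.
This proves the claim.

The product $\rDr(d,E)\times\rDr(d,E')\times\RR^{d-1}$ exposes $(K,r+r'+d-1)$ at $(\mu,\mu',\tau)$, provided that its first two factors expose $(K,r)$ at $\mu$ and $(\emptyset,r')$ at $\mu'$.
Composing with $\iota$ and $\pi$ transfers this to $\rDr(d,E\cup E')$.
The expected dimensions add up in the same way, and (1) follows.

For (2) we apply the above in rank $i\geq2$, with $E'$ consisting of $J$ and one new element.
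It shows that a partial flag $(\nu_i,\dots,\nu_{i'})$ extends by $\nu_{i-1}$, continuously and homogeneously in the flag and in $\tau\in\RR^{i-1}$.
If $\tau$ has large gaps, these are locally all extensions.
So adding $\nu_{i-1}$ increases $r$ by $i-1$.
The dual statement adds constituents of higher rank.
Altogether $r$ grows by $\binom d2+\binom p2$, which is the difference of the expected dimensions.
\end{proof}

\section{Two-term relations and monomial valuations}

\subsection{Two-term relations}
Let $M$ be a matroid of rank $d$.
A real function $\nu$, defined at least on its bases, is \emph{compatible} with $M$ if the following holds: whenever exactly two of the three pairs in \eqref{eq:3term} consist of bases, the two corresponding sums agree.
It is compatible \emph{away from} a set $B$ if this is required only when $B$ is none of the four bases.
These linear equations are familiar from the study of local Dressians \cite{BS,OPS}.
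Since any two bases of a matroid are connected by exchanges, a compatible function has the following properties, for all $T$ such that $Tx$ and $Tx'$ are bases.
\begin{itemize}
\item[(H)] The difference $\nu(Tx)-\nu(Tx')$ depends only on $x$, $x'$ and the hyperplane $\cl T$.
\item[(P)] If $x$ and $x'$ are parallel, then this difference does not depend on $T$.
\end{itemize}
A function compatible with a binary matroid is a valuation of that matroid, and hence it is linear \cite{DW,OPS}.

We say that $M'$ arises from $M$ by a \emph{step of $x$ towards $j$} if its bases are those of $M$ together with the sets $Tx$ for which $x,j\notin T$ and $Tj$ is a basis of $M$.
In a vector configuration this is the effect of adding a transcendental multiple of $j$ to $x$.
A \emph{support} of the step is a set $F\not\ni x$ which spans $x$ but not $j$ in $M$.
Two supports are \emph{linked} if their union does not span $j$.
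The \emph{classes} are those of the equivalence relation generated by this.

\begin{lemma}\label{lem:step}
Suppose that $M'$ arises from $M$ by a step of $x$ towards $j$ with at most $c$ classes.
Then a function compatible with $M'$ is determined on the bases of $M'$ by its values on the bases of $M$ and at most $c$ further values.
The same holds for compatibility away from a basis $B\not\ni j$ of $M$.
\end{lemma}
\begin{proof}
For a new basis $Tx$ let $\Delta(T)=\nu(Tx)-\nu(Tj)$.
Suppose that $Ypx$ and $Yqx$ are both new.
In $M$ either $\cl(Yp)=\cl(Yq)$, or $x\in\cl(Yp)\cap\cl(Yq)=\cl Y$.
So $Ypq$ or $Yxj$ is dependent in $M$, and it stays dependent in $M'$.
Hence $\Delta(Yp)=\Delta(Yq)$, and none of the four bases involved is $B$.

It follows that $\Delta(T)$ depends only on $\cl T$.
Moreover, for a support $F$, it is constant on all $T$ with $F\subseteq\cl T$, because the bases of $M/(F+j)$ are connected by exchanges.
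Linked supports yield the same constant, and each $T$ is itself a support.
\end{proof}

\subsection{Monomial valuations}
The next lemma is standard; cf.\ \cite[\S3.1]{JM}.
We include the argument since we need it in mixed characteristic.

\begin{lemma}\label{lem:monomial}
Let $(R,\mm)$ be a regular local ring with a regular system of parameters $x_1,\dots,x_l$.
Each nonzero $g\in R$ is a finite sum $\sum c_\alpha x^\alpha$ with distinct exponents and units $c_\alpha$.
For weights $\omega\in\RR^l_{\geq0}$ the formula $v(g)=\min_\alpha\langle\omega,\alpha\rangle$ defines a valuation.
It depends only on the parameters of positive weight and on their weights.
If $g\in\mm$ and its class in $\mm/\mm^2$ has a nonzero coefficient at $x_i$, then $v(g)\leq\omega_i$.
\end{lemma}
\begin{proof}
Expanding $g$ degree by degree gives a formal series with unit coefficients.
By Dickson's lemma only finitely many of its monomials are minimal under divisibility.
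Let $J$ be the ideal which they generate.
By Krull's intersection theorem, $g$ is congruent to the sum of the minimal terms modulo $\mm J$.
This yields a finite expansion.

For positive integer weights, $v$ is the restriction of the order valuation of the regular local ring $R[T_1,\dots,T_l]/(T_i^{\omega_i}-x_i)$.
So it is a valuation, and it does not depend on the expansions.
Both facts extend to all $\omega\geq0$ by scaling and continuity.
We have $v(g)\geq c$ if and only if $g$ lies in the ideal generated by the monomials of weight at least $c$, and parameters of weight zero do not affect that ideal.
In the last claim the monomial $x_i$ occurs in the expansion of $g$.
\end{proof}

\section{A configuration of rank five}\label{sec:config}

Until the end of Section~\ref{sec:sphere} we fix a flag simplicial complex $K$, possibly empty, with vertex set $V$.

\subsection{The elements}
We regard $y_1,y_2,y_3,y_4$ and the vertices in $V$ as $k=4+|V|$ variables, ordered linearly.
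Let $U$ be the $\FF_2$-vector space with this basis.
We lift $u\in U$ to the integer polynomial which is the sum of the variables in $\supp u$.
Let $Q$ be the set of nonzero $u\in U$ whose support is not a face of $K$.
In particular, $Q$ contains each $u$ which involves some $y_i$.

Let $p_1,p_2,p_3,w$ be the unit vectors in dimension four, which we call the \emph{frame}, and set
\[
p_4=p_1+p_2,\qquad p_5=p_1+p_3,\qquad p_6=p_2-p_3,\qquad p_7=p_4+p_3 .
\]
The ground set $E$, of size $n$, has three kinds of elements.
\begin{itemize}
\item The \emph{witnesses} are $w$ and the vectors $p_i+uw$ for $i\in[7]$ and $u\in U$.
Modulo two they form a lift of the Fano plane, analogous to the lift matroids of gain graphs \cite{Zaslavsky}.
We say that $p_i+uw$ lies \emph{over} $p_i$.
When we name a witness as a sum, the sum is taken modulo two.
\item There is one \emph{twin} $a^c$ for each ordered pair of witnesses $a,c\neq w$ which are distinct modulo $(2,y_1,V)$.
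\item The \emph{gadget} $G$ consists of an element $*$, a set $B=\{b_0,\dots,b_4\}$, and one \emph{port} $q_u$ for each $u\in Q$.
\end{itemize}
The \emph{level} of $p_i+uw$, for $u\neq0$, is the last variable $y$ in $\supp u$.
We order the witnesses starting with $w,p_1,\dots,p_7$ and continuing level by level.
The level $y$ begins with $p_1+yw$, $p_2+yw$, $p_3+yw$.

\subsection{The matrix}
Below we introduce parameters $t$, $\epsilon_x$, $h_x$ and $s_{x,i}$.
Let $R$ be the polynomial ring over $\ZZ$ in the $k$ variables and these parameters, localized at the prime ideal generated by $2$, $y_1$, $V$ and all parameters.
This is a regular local ring, with maximal ideal $\mm$ and residue field $\FF_2(y_2,y_3,y_4)$.

Each element $x$ receives a \emph{shadow} $\bar x\in R^4$.
The shadow of $*$ is zero, and the frame vectors are their own shadows.
For all other elements, except for $b_0$, we put
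\begin{equation}\label{eq:shadow}
\bar x=x^0+s_{x,1}\,\bar\jmath_1+s_{x,2}\,\bar\jmath_2+s_{x,3}\,\bar\jmath_3 .
\end{equation}
Here $j_1,j_2,j_3$ are witnesses which complete $x^0$ to a basis modulo $\mm$.
They are chosen as follows, along with a witness $a\neq w$.
\begin{itemize}
\item For a witness, $x^0$ is the vector itself, and $j_1,j_2,j_3$ belong to the frame.
If $x=p_i+uw$ with $u\neq0$, then $(a,j_1)=(p_i,w)$.
For $x=p_4,p_5,p_6,p_7$ we take $(a,j_1)=(p_1,p_2)$, $(p_1,p_3)$, $(p_2,p_3)$, $(p_4,p_3)$.
The parameter $s_{x,1}$ is omitted for $p_4$, for $p_5$ and for the first witness of each level.
\item For a twin $x=a^c$ we take $x^0=\bar a$, $j_1=c$ and $j_2,j_3\neq w$.
We write $\delta_x=s_{x,1}$.
\item For $x=q_u,b_1,b_2,b_3,b_4$ we take $a=p_1+uw$, $p_7+y_3w$, $p_2$, $p_3$, $p_6+y_2w$, respectively.
Further, $x^0=\bar a$, $j_1=w$, and $j_2,j_3$ belong to the frame.
\end{itemize}

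Now we define the columns of a $5\times n$ matrix over $R$.
The column of $*$ is $(0,0,0,0,1)$, and that of a witness or twin $x$ is $(\epsilon_x\bar x,1)$.
The remaining columns are
\[
q_u=(\bar q_u,h_{q_u}),\quad b_1=(\bar b_1,1),\quad b_2=(\bar b_2,0),\quad b_3=(\bar b_3,0),\quad b_4=(\bar b_4,h_{b_4}),
\]
where the parameter $h$ is replaced by zero for the two ports $q_{y_1}$ and $q_{y_2}$, and
\[
b_0=b_1+t\,o,\qquad o=(\bar o,h_o),\qquad \bar o=p_1+s_{o,2}\,p_2+s_{o,3}\,w .
\]
So $\bar b_0=\bar b_1+t\bar o$.
The auxiliary vector $o$ is not an element of $E$.
Its parameters count as those of $b_0$, with $(a,j_1,j_2,j_3)=(p_1,b_1,p_2,w)$.
We write $[\,\cdot\,]$ for the determinant of five columns and $\langle\,\cdot\,\rangle$ for the determinant of four shadows.
Thus $[S+*]$ is $\pm\langle S\rangle$ times a monomial in the $\epsilon_x$.

We add one more parameter, $\sigma=2+s_{p_7,1}$, and we abbreviate $g=q_{y_1+y_2}$.
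The parameters are ordered as follows:
\begin{enumerate}
\item $t$, then $\epsilon_w$, then the other $\epsilon_x$;
\item $h_g$, then the other $h_x$;
\item all $\delta_x$;
\item the remaining $s_{x,i}$, element by element and with increasing $i$: first the twins, then $b_0$, then the rest of the gadget, and finally the witnesses in reverse order.
Here $\sigma$ is inserted directly after $s_{p_7,1}$.
\end{enumerate}
Together with $y_1$ and $V$ they form a regular system of parameters of $R$.
There are $n-6$ parameters $\epsilon_x$ and $h_x$.
Including $t$ and $\sigma$, there are $3(n-5)-(k+2)+1$ others.
So their total number is
\begin{equation}\label{eq:count}
m=4n-22-k .
\end{equation}

For a parameter $\theta$ let $I_\theta$ be the prime ideal generated by $\theta$ and all later parameters.
Let $M_\theta$ and $\bar M_\theta$ be the matroids of the columns and of the shadows modulo $I_\theta$.
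Let $I$ be the ideal generated by the parameters in group (4).
Note that $2\in I$.

\subsection{The minors adjacent to $B$}
We denote the coordinates of a column by $x_1,x_2,x_3,x_4,h$, and we put $\lambda=x_1+h$ and $\eta=x_4+y_3h$.
For $x\notin B$ define $e_{i,x}\in R$ by
\[
[B-b_i+x]=e_{i,x}\quad(i=0,1),\qquad [B-b_i+x]=t\,e_{i,x}\quad(i=2,3,4).
\]
Modulo $I+(h_o,h_{b_4})$ the elements $e_{0,x},\dots,e_{4,x}$ are the values at $x$ of the linear forms
\begin{equation}\label{eq:facets}
y_2\lambda,\qquad y_2(\lambda+th),\qquad \eta+y_2(x_2+h),\qquad \eta+y_2(x_3+h),\qquad \eta .
\end{equation}
Further, $[B]$ is $t$ times a unit.
Modulo $\mm$ all witnesses and twins coincide with $*$.
Hence each $e_{i,x}$ is a unit, unless $i\geq2$ and $x=q_u$ with $u\in\mm$.
In these \emph{exceptional} cases the entries of $q_u-o$ lie in $\mm$, and
\begin{equation}\label{eq:exceptional}
e_{i,q_u}\equiv u \mod I+(h_o,h_{q_u})+\mm^2 .
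\end{equation}
We set $P=e_{4,q_{y_1}}$.

\section{Counting degrees of freedom}

To \emph{release} a parameter $\theta$ means to pass from $I_\theta$ to the next ideal of the chain, the last one being zero.
The parameters $s_{p_7,1}$ and $\sigma$ are released together.
An element of a matroid is \emph{free} if it lies in no non-spanning circuit.

\begin{lemma}\label{lem:chain}
Releasing a parameter in the groups (2), (3) or (4) changes the matroid of the columns by a step towards an element outside $B$.
This step has at most one class, except that the step for $s_{p_7,1}$ and $\sigma$ has at most two.
The final matroid is uniform.
\end{lemma}
\begin{proof}
We begin with two observations.
First, modulo $I_{h_g}$ we have
\begin{equation}\label{eq:port}
q_u=t^{-1}(b_0+b_1)+uy_2^{-1}(b_2+b_3+b_4).
\end{equation}
So the non-spanning circuits of $M_{h_g}$ inside $G-*$ are the sets
\begin{equation}\label{eq:circuits}
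\{q,q',q''\},\qquad\{b_0,b_1,q,q'\},\qquad\{b_2,b_3,b_4,q,q'\}
\end{equation}
for distinct ports $q,q',q''$.
None of them spans $*$, since each is annihilated by $h$ or by $x_2+h$.
Second, each of the parameters $\epsilon_x$ and $h_x$ occurs in one column only, and it moves that point along a line through $*$.
Once it is released, every circuit through that element spans~$*$.

Releasing $h_x$ is a step towards $*$.
By the two observations each support contains all other elements of one of the circuits \eqref{eq:circuits} through the moving element.
Hence it spans $\{q_{y_1},q_{y_2}\}$, together with $b_1$ if $b_0$ moves, or with $b_2,b_3$ if $b_4$ moves.
This set is itself a support, so there is one class.

After group (2) every circuit spans $*$, because the five elements $q_{y_1},q_{y_2},b_1,b_2,b_3$ are independent.
From then on a $5$-set is a basis if and only if its shadows have rank four.
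Consequently, it suffices to prove the remaining claims for the shadows.

Releasing $s_{x,i}$ adds a transcendental multiple of $\bar\jmath_i$ to $\bar x$.
Any other shadow which changes belongs to a twin or a gadget element whose three parameters are released already.
Such a point is generic before and after.
So this is a step of $x$ towards $j_i$; we return to $\sigma$ below.

Once $s_{x,1}$ is released, or $t$ in the case of $b_0$, every set of other elements which spans $x$ also spans the line through $a$ and $j_1$.
The same is true if $s_{x,1}$ is omitted, because we will see that then there are no supports towards $j_1$.
So for $i=2$ all supports are linked to $\{a,j_1\}$, and likewise for $i=3$ they are linked to $\{a,j_1,j_2\}$.
Afterwards $x$ is free, and further steps keep it free.

It remains to treat $i=1$.
If $x$ is a twin or a gadget element, then it is parallel to $a$, and all supports are linked to $\{a\}$.
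If $x$ is a witness, then a minimal support consists of earlier witnesses, which are still unperturbed, as all other nonzero shadows are free.

Let $x=p_l+uw$ with $u\neq0$, so that $j_1=w$ and the characteristic is two.
If a set of witnesses does not span $w$, then the witnesses in its span are its nonzero $\FF_2$-linear combinations.
So a minimal support contains an earlier witness $z$ of the same level as $x$, which does not lie over $p_l$.
It is linked to the support $\{z,x+z\}$, whose second element precedes that level.
Two such pairs are linked if $x,z,z'$ lie over three non-collinear points of the Fano plane.
For the first witness of a level there is no such $z$, and for the second there is one.
For each later one, the possible $z$ lie over at least two of the three Fano lines through $p_l$.
Thus there is at most one class.

Finally, $p_4$ and $p_5$ have no supports.
The minimal supports are $\{p_4,p_5\}$ for $p_6$, and $\{p_2,p_5\}$ and $\{p_1,p_6\}$ for $p_7$.
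Perform the step for $p_7$ in characteristic two.
Then all non-spanning circuits lie among $p_1,\dots,p_7$, with $p_7$ generic on the line through $p_3$ and $p_4$.
These dependencies also hold over $\QQ$.
So passing to characteristic zero, which is the effect of releasing $\sigma$ as well, does not change the matroid.
In the end all elements outside the frame, except for $*$, are free in the matroid of the shadows.
Hence the matroid of the columns is uniform.
\end{proof}

For $\nu\colon\binom E5\to\RR$ we write $\bar\nu(S)=\nu(S+*)$.
We call $\nu$ \emph{admissible} if it is compatible with every $M_\theta$ away from $B$, if $\bar\nu$ is compatible with every $\bar M_\theta$, and if
\begin{equation}\label{eq:tight}
\nu(B-b_0+q)-\nu(B-b_4+q)\quad\text{is the same for all ports }q .
\end{equation}
The admissible functions form a linear space.
For $u\in U\setminus0$ we define $\gamma_\nu(u)=D(u)-D(y_2)$, where
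\[
D(u)=\bar\nu(\{p_1+uw,p_1,p_2,p_3\})-\bar\nu(\{p_1+uw,w,p_2,p_3\}).
\]
This does not change if a linear function is added to $\nu$.

\begin{proposition}\label{prop:freedom}
If $\nu$ is admissible, then $\gamma_\nu$ vanishes on $Q$.
If, in addition, $\nu\in\Dr(5,E)$, then $\gamma_\nu(u+u')\geq\min(\gamma_\nu(u),\gamma_\nu(u'))$ for $u\neq u'$.
The admissible functions with $\gamma_\nu=0$ form a space of dimension at most $n+m+1$.
\end{proposition}
\begin{proof}
\emph{The shadows.}
The matroid $\bar M_t$ consists of the unperturbed witnesses in characteristic two and of parallel copies of witnesses other than $w$.
Its contraction by $w$ is binary.
After subtracting a linear function we may thus assume that $\bar\nu$ vanishes on all bases of $\bar M_t$ containing $w$.
By (P) parallel elements are then interchangeable in $\bar\nu$.

Let $S\not\ni w$ be a basis of witnesses with determinant $u\in U$.
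Write $S=Tx$ such that $Tw$ is a basis.
The plane spanned by $T$ contains the witness $x+uw$, and $x$ is parallel to $w$ after contracting it.
By (H) and (P) the value $\bar\nu(S)=\bar\nu(Tx)-\bar\nu(Tw)$ depends only on $x$ and $u$.
If $x$ and $x'$ lie over distinct points, then both can play this role in a basis of the form $\{x,x',x+x'+uw,x''\}$.
So the value depends only on $u$.
That is,
\begin{equation}\label{eq:gamma}
\bar\nu(S)=D(u)\quad\text{for each basis $S\not\ni w$ of $\bar M_t$ with determinant $u$.}
\end{equation}
The claimed inequality now follows from \eqref{eq:3term} for $Y=\{*,p_2,p_3\}$ and the four elements $w$, $p_1$, $p_1+uw$, $p_1+u'w$.

\emph{The gadget.}
Let $M=M_{h_g}$.
Consider two bases $S,S'\neq B$ of $M$ inside $G-*$ which differ by one exchange, along a circuit $C$ from \eqref{eq:circuits}.
As $C$ does not span $*$, there is $z\in S\setminus C$ such that $S-z+*$ is a basis.
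Compatibility gives
\begin{equation}\label{eq:exchange}
\nu(S)-\nu(S')=\bar\nu(S-z)-\bar\nu(S'-z).
\end{equation}
We apply this to $S=B-b_0+q_u$ and $S'=B-b_0+q_{u'}$ with $z=b_1$.
Both determinants on the right are $y_2$, so the difference is zero by \eqref{eq:gamma}.
Next we apply it to $S=B-b_4+q_u$ and $S'=B-b_4+q_{u'}$ with $z=b_3$.
By (H) we may replace $b_0$ with $p_1$ on the right.
Then the determinants are $u$ and $u'$, so the difference is $D(u)-D(u')$.
Now \eqref{eq:tight} shows that $D$ is constant on $Q$.

\emph{The count.}
Suppose that $\gamma_\nu=0$.
Then, before our normalization, $\bar\nu$ is a linear function on the bases of $\bar M_t$, which leaves $n-1$ degrees of freedom.
Among the shadows, releasing $t$ is a step of $b_0$ towards $p_1$, and all supports are linked to $\{b_1\}$.
So $n$ values determine $\nu$ on the bases of $M$ which contain $*$.

By \eqref{eq:port} the bases of $M$ in $G-*$, other than $B$, are the sets $B-b+q$ and $B-b-b'+q+q'$, the latter with $b\in\{b_0,b_1\}$ and $b'\in\{b_2,b_3,b_4\}$.
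They are connected by exchanges along the circuits \eqref{eq:circuits}.
By \eqref{eq:exchange} they account for one further value.
The basis $B$ accounts for another one.

Now we add the witnesses and twins $x$ one at a time, in the order of the $\epsilon_x$.
Let $Tx\not\ni*$ be a basis of $M$, where $T$ consists of elements present already.
Suppose first that $T+*$ is a basis.
Since $x$ is parallel to $*$ in $M_{\epsilon_x}$, the difference $\nu(Tx)-\nu(T+*)$ does not depend on $T$; the relations needed for (P) do not involve $B$.
Otherwise some $T'=T-z+*$ spans the same hyperplane as $T$.
Choose $x'\in G$ outside that hyperplane.
We have $Tx'\neq B$, since no four elements of $B$ span $*$.
So $\nu(Tx)=\nu(Tx')+\nu(T'x)-\nu(T'x')$ is determined.
Hence each $x$ accounts for one value.

So far we have used $n+1$ values plus one for each parameter in group (1).
By Lemmas~\ref{lem:step} and~\ref{lem:chain} each remaining parameter accounts for at most one more, and then all of $\nu$ is determined.
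\end{proof}

\section{Closing up to a sphere}\label{sec:sphere}

Each parameter gives a half-line of valuations.
To complete these half-lines to lines, we pair the equation of each parameter with a second one.
The twins serve to make most of these pairs essentially agree up to first order.

\begin{proposition}\label{prop:pairs}
There are elements $f_\theta,f'_\theta\in\mm$, for each parameter $\theta$, with the following properties.
\begin{enumerate}
\item Up to a unit, each of $f_\theta$, $f'_\theta$, $P$ and $z\in V$ is a Laurent monomial in the minors $[S]$ with $S\neq B$. Moreover, $f_t=t$.
\item The ideal $I_\theta$ is generated by $f_\theta$ and the $f$'s of all later parameters, and $f'_\theta\notin I_\theta$.
\item Any choice of one element from each pair $\{f_\theta,f'_\theta\}$, together with $P$ and $V$, is a regular system of parameters.
In the resulting basis of $\mm/\mm^2$ an exceptional element $e_{i,q_u}$ has a nonzero coefficient at each $z\in V\cap\supp u$, and also at $P$ if $y_1\in\supp u$.
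\end{enumerate}
\end{proposition}
\begin{proof}
We list the pairs.
The symbol $\doteq$ means equality up to unit factors on the individual terms.

(a) \emph{The parameters $s_{x,2}$ and $s_{x,3}$ of a twin $x=a^c$.}
For $\theta=s_{x,2}$ let
\[
f=\langle x,a,c,j_3\rangle\doteq\theta\qquad\text{and}\qquad f'=\langle x,a,c^{j_2},j_3\rangle ,
\]
and exchange $j_2$ with $j_3$ for $\theta=s_{x,3}$.
The entries of $\bar x-\bar a$ and of $\overline{c^{j_2}}-\bar c$ lie in $\mm$, whence $f'\equiv f$ modulo $\mm^2$.
Modulo $I$ we have $f'\doteq\delta_x\delta_{c^{j_2}}$.

(b) \emph{The other parameters in group (4).}
Here we read $x=o$ for the parameters of $b_0$.
For $s_{x,2}$ and $s_{x,3}$ let $f$ be $\langle x,a,j_1,j_3\rangle$ and $\langle x,a,j_1,j_2\rangle$.
For $s_{x,1}$ with $x\in G$ let $f=\langle x,a,j_2,j_3\rangle$.
For $s_{x,1}$ with $x\neq p_7$ a witness, take a two-element support $\{z,z'\}$ from the proof of Lemma~\ref{lem:chain}.
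Complete $j_1,z,z'$ to a basis modulo $\mm$ by a frame vector $e$, and let $f=\langle x,z,z',e\rangle$.
For $s_{p_7,1}$ and $\sigma$ let $f$ be $\langle p_7,p_2,p_5,w\rangle$ and $\langle p_7,p_1,p_6,w\rangle$.
In each case $f\doteq\theta$ modulo the later parameters.

After renaming, each of these has the form $f=\langle x,a,b,e\rangle$, where $a\neq w$ and $e$ are witnesses.
Modulo $\mm$ the shadows of $a,b,e$ span a plane, and $x$ is a point of the line through $a$ and $b$ other than $b$.
Let $c=e$ if $e\neq w$, and $c=a+y_2w$ otherwise.
Let $j\neq w$ be a witness outside that plane modulo $\mm$, and put
\[
f'=\langle x,a^c,b,c^j\rangle .
\]
Modulo $I$ this equals $\delta_{a^c}\delta_{c^j}\langle x,c,b,j\rangle\doteq\delta_{a^c}\delta_{c^j}$.
Modulo the parameters from (a) it equals $\langle x,a,b,c^j\rangle+\delta_{a^c}\langle x,c,b,c^j\rangle$, and the second summand lies in $\mm^2$.
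The entries of $\bar x\wedge\bar a\wedge\bar b$ lie in $\mm$.
So, modulo $\mm^2$, the first summand depends only on the residue of its last argument.
Hence $f'\doteq f$ modulo $\mm^2$ and the parameters from (a).

(c) \emph{The parameters $h_x$.}
For $x$ a port or $x=o$ let $f=[x,b_1,b_2,q_{y_1},q_{y_2}]$.
For $x=b_4$ let $f=[b_4,b_2,b_3,q_{y_1},q_{y_2}]$.
Then $f\doteq h_x$ modulo $I$.
If $x\neq g$, we obtain $f'$ by replacing $q_{y_2}$ with $g$.
For $x=g$ we take $f'=[g,q_{y_2},b_1,b_2,b_3]$.
Modulo $I$ this gives
\[
f'=\begin{cases}
y_2h_x+(u+y_1)h_g & \text{if $x=q_u\neq g$, or $x=o$ and $u=0$,}\\
y_2(h_x+h_g) & \text{if $x=b_4$,}\\
y_1+(y_2+y_3)h_g & \text{if $x=g$.}
\end{cases}
\]
In the first line $u\neq y_1$, as $q_{y_1}$ has no parameter $h$.

(d) \emph{The parameters $\delta_x$ and $t$.}
Let $f=\theta$.
For a twin $x=a^c$ choose witnesses $e,e'$ such that, modulo $\mm$, the points $a,e,e'$ span a plane which contains neither $w$ nor $c$.
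This is possible: if $a$ and $c$ lie over distinct points, take $e=c+y_2w$; otherwise every plane through $a$ which misses $w$ also misses $c$.
Put $f'=\langle x,a+y_1w,e,e'\rangle$.
For $\theta=t$ do the same with $x=b_0$, $a=p_7+y_3w$ and $c=p_1$.
In both cases $f'\doteq y_1+\theta$ modulo $I$.

(e) \emph{The parameters $\epsilon_x$.}
Let $f=\epsilon_x$.
For $x=w$ put $f'=[w,q_{y_1+y_3},b_1,b_2,b_3]$, which equals $y_1+\epsilon_w$ modulo $I_{h_g}$.
Modulo $\mm$ the shadows of $q_u$ and of two of $b_2,b_3,b_4$ span the planes
\[
x_4=ux_1,\qquad x_4=ux_1+y_2x_2,\qquad x_4=ux_1+y_2x_3 .
\]
All of them miss $w$, and for $u\in\{y_2,y_3\}$ they have no common point.
So for each witness or twin $x$ there is such a triple $T_x$ whose plane misses $\bar x$.
For $x\neq w$ put $f'=[x,w,T_x]$.
Then $f'\doteq\epsilon_x+\epsilon_w$ modulo $\epsilon_x\epsilon_w$.

Now we verify the claims.
We have $[x,*,T_x]\doteq\epsilon_x$ and $[B-b_4+*]\doteq t$.
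So each determinant of shadows of four elements is a Laurent monomial as required.
The vector $o$ only occurs together with $b_1$, and replacing it with $b_0$ multiplies by $t$.
Further, $\langle x,a,j_2,j_3\rangle\doteq\delta_x$ for a twin, and $\langle p_1+zw,p_1,p_2,p_3\rangle=\pm z$ for $z\in V$.
This proves (1).
Claim (2) can be read off from the formulas above and the order of the parameters.

For (3) we check that the chosen elements span $\mm/\mm^2$; their number is $\dim R$.
The choices in (a) span the same space as the parameters in (a).
Adding those in (b), we obtain the span of all parameters in group (4).
Next we add the choices for $h_o$ and for the $h_{q_u}$ with $u\in\mm$.
Here $(u+y_1)h_g\in\mm^2$, so we gain exactly these parameters.
Let $W$ be the subspace spanned so far.
By \eqref{eq:exceptional} we have $P\equiv y_1$ modulo $W$, and $e_{i,q_u}\equiv u$ for each exceptional element.
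After adding $P$ and $V$, the formulas in (c), (d) and (e) successively yield $t$ and the $\delta_x$, then $h_g$, the other $h_x$, then $\epsilon_w$, and the other $\epsilon_x$.
Since $W$ is spanned by chosen elements of the pairs, the statement about the coefficients follows too.
\end{proof}

This is the key step of the paper.

\begin{proposition}\label{prop:block}
The fan $\rDr(5,E)$ exposes $K$ with defect $|V|+1$.
\end{proposition}
\begin{proof}
By \eqref{eq:count} we have $m+1=4(n-6)-(|V|+1)$.
So we need to expose $(K,m+1)$.

\emph{The map $\Phi$.}
Let $(\omega,\beta,\zeta)\in\RR^m\times\RR\times C_K$.
From each pair choose $f_\theta$ if $\omega_\theta\geq0$ and $f'_\theta$ otherwise, and give it the weight $|\omega_\theta|$.
Give $P$ the weight $\max(-\beta,0)$ and $z\in V$ the weight $\zeta_z$.
By Proposition~\ref{prop:pairs}(3) and Lemma~\ref{lem:monomial} this defines a valuation $v$ on $R$.
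Its values are continuous and homogeneous in $(\omega,\beta,\zeta)$, because the choice does not matter at weight zero.
All minors are nonzero by Lemma~\ref{lem:chain}.
We put
\[
\Phi(\omega,\beta,\zeta)(S)=\begin{cases}v([S])+\max(\beta,0)&\text{if }S=B,\\ v([S])&\text{otherwise.}\end{cases}
\]

For $\beta\leq0$ this is a realizable valuated matroid.
Let $\beta>0$.
For $u\in Q\cap\mm$ the support of $u$ contains $y_1$ or a vertex $z$ with $\zeta_z=0$.
So Proposition~\ref{prop:pairs}(3) and Lemma~\ref{lem:monomial} give $v(e_{i,x})=0$ for all $i$ and $x$.
Thus $v([B-b_i+x])$ does not depend on $x$.
In each relation \eqref{eq:3term} which involves $B$, the two sums without $B$ are therefore equal, and they attain the minimum.
Raising the value of $B$ preserves this, and it makes the third sum strictly larger.
Hence $\Phi$ takes values in the Dressian.

\emph{Normalization.}
The matroid of the columns modulo $\mm$ is connected.
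Indeed, the witnesses and twins are parallel to $*$, the element $b_0$ is parallel to $b_1$, the ports are collinear, and $\{*,b_1,b_2,b_3,q_{y_3}\}$ and $\{b_2,b_3,b_4,q_{y_2},q_{y_3}\}$ are circuits.
So it has $n$ bases with linearly independent indicator vectors.
We represent $\rDr(5,E)$ by the functions which vanish on these $n$ bases.
As their minors are units, the values of $\Phi$ are of this kind.
By Proposition~\ref{prop:pairs}(1) the numbers $v(f_\theta)$, $v(f'_\theta)$, $v(P)$ and $v(z)$ are obtained from $\Phi(\omega,\beta,\zeta)$ by fixed linear functionals.
The same holds for $\max(\beta,0)$, since $v([B])=v(t)$.
In particular, $\Phi^{-1}(0)=\{0\}$.

\emph{The point $\mu$.}
Let $\xi=(\omega^0,1,0)$, where the entries of $\omega^0$ are positive and increase rapidly along the order of the parameters.
Let $\mu=\Phi(\xi)$.
By Proposition~\ref{prop:pairs}(2) each element of $I_\theta$ has valuation at least $\omega^0_\theta$.
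The valuation of an element outside $I_\theta$ is bounded in terms of the earlier weights.
So we can arrange that it is less than $\omega_\theta^0/2$ for $f'_\theta$ and for all determinants $[S]$ and $\langle S\rangle$ outside $I_\theta$.

Suppose that $\Phi(\omega,\beta,\zeta)=\mu$.
Then the corresponding valuation satisfies $v(f_\theta)>v(f'_\theta)$ for all $\theta$.
If $\omega_\theta$ were negative, then $f'_\theta$ would be a chosen parameter.
Exchanging it for $f_\theta$ gives a basis of $\mm/\mm^2$ again, so $f_\theta$ has a nonzero coefficient at $f'_\theta$.
Lemma~\ref{lem:monomial} would give $v(f_\theta)\leq v(f'_\theta)$.
Therefore $\omega\geq0$, and the linear functionals above show that $(\omega,\beta,\zeta)=\xi$.
This completes (E1).

\emph{The map $\rho$.}
Consider a relation \eqref{eq:3term} in which exactly two pairs consist of bases of $M_\theta$, none of them being $B$.
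At $\mu$ the third sum is strictly larger than these two, by the choice of $\omega^0$.
So the two sums agree at each point $\nu$ of the Dressian near $\mu$.
The same applies to $\bar\nu$ and $\bar M_\theta$, as $\bar\mu$ differs from $v(\langle\,\cdot\,\rangle)$ by a linear function.
The strict inequalities for the sums involving $B$ give \eqref{eq:tight}.
Hence $\nu$ is admissible.

By Proposition~\ref{prop:freedom} the function $\gamma_\nu$ vanishes on $Q$.
It is nonnegative, because each other nonzero $u$ is the sum of $y_1\in Q$ and $u+y_1\in Q$.
Together with zero, the vectors $u$ with $\gamma_\nu(u)>0$ form a subspace which misses $Q$.
Any two variables which occur in this subspace occur in a common vector, so they form an edge of $K$.
Since $K$ is flag, the numbers
\[
\zeta_z(\nu)=\max\{\gamma_\nu(u)\mid z\in\supp u\}\qquad(z\in V)
\]
define a point of $C_K$.
Let $\omega(\nu)$ and $\beta(\nu)$ be the linear functionals which recover the $v(f_\theta)$ and $\max(\beta,0)$.
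We set $\rho(\nu)=(\omega(\nu),\beta(\nu),\zeta(\nu))$.

Let $\nu=\Phi(\omega,\beta,\zeta)$ with $(\omega,\beta,\zeta)$ near $\xi$.
For $u\notin Q$ the number $\gamma_\nu(u)$ is the valuation of $\langle p_1+uw,p_1,p_2,p_3\rangle$.
This is $\pm u$ plus an element of $I$, and the latter has larger valuation.
So $\gamma_\nu(u)=\min_{z\in\supp u}\zeta_z$, and (E2) follows.

Finally, let $\Lambda$ be the space of normalized admissible functions with $\gamma_\nu=0$.
We have $\dim\Lambda\leq m+1$ by Proposition~\ref{prop:freedom}.
It contains all points $\nu$ of the Dressian near $\mu$ with $\zeta(\nu)=0$.
By (E2) the linear map $(\omega,\beta)\colon\Lambda\to\RR^{m+1}$ is surjective, and hence injective.
This gives (E3).
\end{proof}

\begin{example}\label{ex:block}
For $K=\emptyset$ we have $k=4$.
There are $113$ witnesses, $112\cdot110$ twins and $21$ gadget elements.
So $\rDr(5,5+p_0)$ exposes $\emptyset$ with defect one for $p_0=12449$.
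\end{example}

\section{Universality and small maximal cones}

Let $\varepsilon=10^{-6}$.
For a finite simplicial complex $K$ let $f(K)$ be its number of nonempty faces.
We arrive at the two main results.

\begin{theorem}\label{thm:universal}
For each finite simplicial complex $K$ there is a number $n_K$ with the following property.
Let $X$ be $\rFl(n)$ with $n\geq2n_K$, or $\rDr(d,n)$ with $d\geq5$ and $n-d\geq n_K$, and let $N$ be its expected dimension.
Then $\Sigma^rK$ is a homotopy retract of $\lk X$ for every integer $r$ with
\[
(1-\varepsilon)N\ \leq\ r\ <\ N-f(K).
\]
\end{theorem}

\begin{theorem}\label{thm:small}
Let $X$ and $N$ be as in Theorem~\ref{thm:universal} for $K=\emptyset$.
Then $X$ has a maximal cone of dimension $r$ for every integer $r$ with $(1-\varepsilon)N\leq r\leq N$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:universal} and~\ref{thm:small}]
We replace $K$ by its barycentric subdivision, which is flag and has $f(K)$ vertices.
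By Proposition~\ref{prop:block} some $\rDr(5,5+p_K)$ exposes $K$ with defect $f(K)+1$.
Example~\ref{ex:block} provides a block of rank five and corank $p_0$ which exposes $\emptyset$ with defect one.
The Dressians of rank or corank one are single points modulo linealities, and they expose $\emptyset$ with defect zero.

Let $p=n-d\geq p_K$.
By Lemma~\ref{lem:glue}(1) we can assemble these blocks into $\lfloor d/5\rfloor$ Dressians of rank five and corank $p$, using the block for $K$ exactly once.
The dual of Lemma~\ref{lem:glue}(1) adds ranks while keeping the corank $p$.
It combines these with at most four Dressians of rank one.
We conclude that $\rDr(d,n)$ exposes $K$ with defect $f(K)+1+j$ whenever
\[
0\leq j\leq\lfloor d/5\rfloor\cdot\lfloor(p-p_K)/p_0\rfloor .
\]
For $p$ large in terms of $K$ the right hand side is at least $dp/(18p_0)\geq2\varepsilon dp$.
Using only blocks of defect zero also exposes $\emptyset$ with defect zero.
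By Lemma~\ref{lem:glue}(2) the same defects occur for $\rFl(n)$.
There we choose $d=\lfloor n/2\rfloor$, so that $2dp\geq\binom{n-1}{2}$.
Both theorems now follow from Lemma~\ref{lem:retract}.
\end{proof}

\begin{corollary}
Let $A$ be a finitely generated abelian group, and let $N=\binom{n-1}{2}$.
There is a constant $c$ such that, for large $n$, the complex of regular permutahedral subdivisions of $\Pi_n$ has the following properties.
\begin{enumerate}
\item Its rational homology is nonzero in each degree $i$ with $(1-\varepsilon)N\leq i\leq N-1$.
\item The group $A$ is a direct summand of its integral homology in each degree $i$ with $(1-\varepsilon)N+1\leq i\leq N-c$.
\end{enumerate}
The same holds for the link of $\rDr(d,n)$, with $N=(d-1)(n-d-1)$, if $d\geq5$ and $n-d$ is large.
\end{corollary}
\begin{proof}
For (1) take $K=\emptyset$, including the case of defect zero from the last proof.
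For (2) take a complex with $H_1(K;\ZZ)\cong A$, so that $H_{r+1}(\Sigma^rK;\ZZ)\cong A$.
\end{proof}

Tropical Grassmannians and tropical flag varieties are pure of the expected dimension \cite[\S3.3]{MS}.
So the relative interior of a maximal cone of dimension $r<N$ contains no realizable point, over any valued field.
In particular, a valuated matroid can fail to be realizable while it has fewer degrees of freedom than any realizable one.

\section{Concluding Remarks}

Theorem~\ref{thm:universal} shows that the homotopy types in question admit no description as simple as in the known small cases.
It does not determine them.
We made no effort to optimize the size of Example~\ref{ex:block} or the constant $\varepsilon$.
Our construction needs rank four for the witnesses and one more dimension for the gadget, while in rank two the link is a wedge of spheres of the expected dimension.

\begin{question}
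Do the Dressians of rank three or four have maximal cones, or reduced homology of the link, below the expected dimension?
\end{question}

In the construction one raised basis removes about $k$ degrees of freedom at the price of exponentially many elements.
We do not know whether many such bases can share their elements efficiently.

\begin{question}
Is the smallest dimension of a maximal cone of $\rFl(n)$ bounded below by a positive multiple of $n^2$?
What is the order of magnitude of the connectivity of its link?
\end{question}

\end{document}
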